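\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{The fractional Brunn--Minkowski inequality for three planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any three nonempty compact subsets of the plane satisfy
\[
2|A_1+A_2+A_3|^{1/2}\ge |A_1+A_2|^{1/2}+|A_1+A_3|^{1/2}+|A_2+A_3|^{1/2}.
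\]
This settles, for three sets in dimension 2, a conjecture of Bobkov, Madiman and Wang which holds in dimension 1 and fails for three sets from dimension 7 on. We deduce exactly which positive values these four areas can take simultaneously. The proof uses linear systems on an algebraic curve and linear algebra over a skew field.
\end{abstract}

\section{Introduction}

Write $|A|$ for the Lebesgue measure of $A\subset\R^d$. The Brunn--Minkowski--Lyusternik inequality says that $|A|^{1/d}$ is superadditive under Minkowski addition of nonempty compact sets (see \cite{Gar}). Its counterpart in information theory, the entropy power inequality, has a stronger form which compares a sum of independent random vectors with overlapping partial sums \cite{ABBN,MG}. Bobkov, Madiman and Wang asked for the same strengthening on the geometric side.

Let $[M]=\{1,\dots,M\}$ and $A_S=\sum_{i\in S}A_i$. A \emph{fractional partition} of $[M]$ is a family of weights $\beta_S\ge0$, indexed by the nonempty subsets of $[M]$, with $\sum_{S\ni i}\beta_S=1$ for each $i$.

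\begin{conj}[\cite{BMW}]\label{conj}
For nonempty compact sets $A_1,\dots,A_M\subset\R^d$ and any fractional partition $\beta$,
\[
|A_{[M]}|^{1/d}\ge\sum_S\beta_S|A_S|^{1/d}.
\]
\end{conj}

The conjecture holds for convex sets \cite{BMW}. Fradelizi, Madiman, Marsiglietti and Zvavitch disproved it for $d\ge12$ \cite{FMMZ16}, and Fradelizi, L\'angi and Zvavitch disproved it for $d\ge7$ \cite{FLZ}; three sets suffice in both cases. Barthe and Madiman \cite{BM} proved it for $d=1$, extending an argument of Gyarmati, Matolcsi and Ruzsa \cite{GMR} (see also \cite{FMMZ18}). They also showed that it holds in every dimension if the exponent $1/d$ is replaced by $1$, and Meyer \cite{Mey} found the equality cases of that inequality. For $2\le d\le6$ the published results need a hypothesis on the sets. For instance, \cite{FLZ} treats copies of one star-shaped set in dimensions 2 and 3; see \cite{FMMSZ} for a recent account.

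The first case which goes beyond the Brunn--Minkowski--Lyusternik inequality is $M=3$. The purpose of this paper is to prove it in the plane, for three arbitrary compact sets. We do not settle the conjecture for $M\ge4$, or in dimensions 3 to 6.

The proof replaces sets by spaces of Laurent polynomials, and it borrows from several sources. Estimating a product of linear systems on a general divisor is Castelnuovo's method, and we use Harris's uniform position theorem \cite{ACGH}. Linear analogues of addition theorems are developed in \cite{HLX,BCZ,CZ}. Attaching convex-geometric objects to spaces of functions is the idea behind Newton--Okounkov bodies \cite{KK}. Lemma~\ref{lem:tree} is a version of the description of noncommutative rank by shrunk subspaces \cite{FR}. We prove it by cutting a tree, a device familiar from work on the Hanna Neumann conjecture \cite{Min}.

Section~\ref{sec:main} states the results. Section~\ref{sec:proof} derives the main theorem from an inequality on curves, which is proved in Section~\ref{sec:curve}. Section~\ref{sec:other} contains the remaining proofs, and Section~\ref{sec:rmks} lists some open questions.

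\section{Main Results}\label{sec:main}

We abbreviate $A_{\{1,2\}}$ to $A_{12}$, and so on. Whenever $i,j,k$ occur together as indices of three sets, $\{i,j,k\}=\{1,2,3\}$.

\begin{theo}\label{thm:main}
For all nonempty compact sets $A_1,A_2,A_3\subset\R^2$,
\begin{equation}\label{eq:main}
2|A_{123}|^{1/2}\ge|A_{12}|^{1/2}+|A_{13}|^{1/2}+|A_{23}|^{1/2}.
\end{equation}
Consequently Conjecture~\ref{conj} holds for $d=2$ and $M=3$.
\end{theo}

The second statement follows from the first. In a fractional partition of $[3]$, the difference $\beta_i-\beta_{jk}$ does not depend on $i$. Subtract the largest possible multiples of the partitions $\{123\}$ and $\{i,jk\}$. What remains is either constant on the singletons or constant on the pairs, and zero elsewhere. So every instance of the conjecture is a combination of \eqref{eq:main} and the Brunn--Minkowski--Lyusternik inequality.

Barthe and Madiman \cite{BM} call the set of all vectors $(|A_S|)_{S\subset[M]}$ the \emph{Lyusternik region} $\Lambda_d(M)$. They describe it for $M=2$ and ask for a description when $M\ge3$. Theorem~\ref{thm:main} determines the positive part of the projection of $\Lambda_2(3)$ on the four coordinates that involve a sum.

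\begin{theo}\label{thm:region}
Let $e_1,e_2,e_3,f>0$. There are compact sets $A_1,A_2,A_3\subset\R^2$ with $|A_{jk}|=e_i^2$ for each $i$ and $|A_{123}|=f^2$ if and only if
\[
f\ge\max\Big\{e_1,\;e_2,\;e_3,\;\frac{e_1+e_2+e_3}2\Big\}.
\]
\end{theo}

There is also a consequence for any number of sets in any dimension. For the fractional partition into pairs, it improves the exponent $1$ of \cite{BM} to $1/2$.

\begin{theo}\label{thm:pairs}
Let $d\ge2$ and $M\ge2$. For all nonempty compact sets $A_1,\dots,A_M\subset\R^d$,
\[
|A_{[M]}|^{1/2}\ge\frac1{M-1}\sum_{i<j}|A_i+A_j|^{1/2}.
\]
\end{theo}

Our main tool is an inequality of Brunn--Minkowski type modulo a generic polynomial. For a finite set $E\subset\Z^2$, let $\#E$ be its cardinality and let $\langle E\rangle\subset\C[X^{\pm1},Y^{\pm1}]$ be the span of the monomials with exponents in $E$. The product $UV$ of two vector spaces is the span of the products of their elements, so that $\langle E\rangle\langle E'\rangle=\langle E+E'\rangle$. Put
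\[
T_n=\{(a,b)\in\Z^2:a,b\ge0,\ a+b\le n\}.
\]

\begin{theo}\label{thm:curve}
Let $B,E\subset T_n$ be nonempty, and suppose that $B$ contains a translate of $\{0,1\}^2$. Let $t\in\langle B\rangle$ have algebraically independent coefficients over $\Q$. Let $P$ be any $p$-dimensional space of polynomials whose exponents lie in the interior of $\conv B$. Then the image of $P\langle E+T_1\rangle$ in $\C[X^{\pm1},Y^{\pm1}]/(t)$ has dimension at least
\[
p+2\sqrt{p\,\#E}-3n-2 .
\]
\end{theo}

It matters that $P$ need not be spanned by monomials and may depend on $t$. In the application $p$ and $\#E$ are $O(n^2)$, and errors of order $n$ are negligible.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A reduction to lattice sets}

We write $a_+=\max(a,0)$ and $B_S=\sum_{i\in S}B_i$.

\begin{prop}\label{prop:lattice}
Let $B_1,B_2,B_3\subset T_n$ each contain a translate of $\{0,1\}^2$. Let $E_1,E_2,E_3\subset T_n$ be nonempty, with $E_i+T_1\subset B_{jk}$. Then there are integers $x_1,x_2,x_3\ge0$ such that
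\begin{align}
\#B_{123}&\ge\sum_i\#E_i-\sum_ix_i,\label{eq:a}\\
\sqrt{(x_i-4n)_+}+\sqrt{\#E_i}&\le\sqrt{\#B_{123}+7n+2}\qquad(i=1,2,3).\label{eq:b}
\end{align}
\end{prop}

Let us deduce \eqref{eq:main}. Put $e_i=|A_{jk}|^{1/2}$ and $f=|A_{123}|^{1/2}$, so that $e_i\le f$. Translate the sets into the positive quadrant. For a large integer $N$, take integer parts coordinatewise and set
\[
B_i=\lfloor NA_i\rfloor+\{0,1\}^2,\qquad E_i=\lfloor NA_{jk}\rfloor .
\]
Since $\lfloor a+b\rfloor\in\lfloor a\rfloor+\lfloor b\rfloor+\{0,1\}^2$, the hypotheses of the proposition hold with $n=O(N)$. We have $\#E_i\ge N^2e_i^2$. Also $B_{123}+[0,1]^2\subset NA_{123}+[-4,4]^2$, so compactness gives $\#B_{123}\le N^2f^2+o(N^2)$.

Now \eqref{eq:b} gives $x_i\le N^2(f-e_i)^2+o(N^2)$. Dividing \eqref{eq:a} by $N^2$ and letting $N\to\infty$, we obtain
\begin{equation}\label{eq:end}
f^2\ge\sum_ie_i^2-\sum_i(f-e_i)^2=2f\sum_ie_i-3f^2 .
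\end{equation}
This is \eqref{eq:main} if $f>0$. If $f=0$ there is nothing to prove.

\subsection{Starting with examples}

This subsection only explains the shape of Proposition~\ref{prop:lattice}. For convex planar sets, the expansion in mixed areas gives
\[
|A_{123}|=\sum_i|A_{jk}|-\sum_i|A_i|.
\]
Together with $|A_i|^{1/2}\le f-e_i$, this yields \eqref{eq:end}. For general sets the left side can be smaller than the right side. If each $A_i$ is the boundary of the unit square, the two sides are $9$ and $12$. So $|A_i|$ must be replaced by a larger quantity $x_i$ which still obeys the Brunn--Minkowski bound.

The area of $\conv A_i$ is too large for this purpose: add a distant point to $A_i$. We shall instead define $x_i$ through the linear relations between three spaces of polynomials, one for each sum $A_{jk}$. These relations involve a generic polynomial supported on each summand. To bound $x_i$ we must pass from one generic polynomial to all polynomials with the same support. Noncommuting coefficients make this step possible.

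\subsection{Linear algebra over series}

Let $G$ be a group with a total order invariant under multiplication on both sides. The formal series $\sum_{g\in G}c_gg$ with complex coefficients and well-ordered support form a skew field $D=\C((G))$, by the theorem of Malcev and Neumann (see \cite{Cohn}). The \emph{order} of a nonzero series is the least element of its support, and it is multiplicative. Free groups admit invariant total orders, and so do their direct products. Replacing generators by their inverses, we may assume that all free generators are larger than $1$.

Let $U$ be a complex vector space. We write $DU=D\otimes_\C U$ and regard its elements as series with coefficients in $U$. A \emph{$D$-space} is a finite-dimensional left $D$-subspace of $DU$, and its dimension is taken over $D$. The left $D$-span of a set $\cE$ is written $D\cE$.

An element $q\in DU$ is \emph{integral} if its support lies in $\{g\ge1\}$. Its \emph{reduction} $\bar q\in U$ is then the coefficient of $1$. For a $D$-space $\cU$, let $\overline\cU$ be the space of reductions of its integral elements. If $U=\cR$ is a commutative algebra, then $D\cR$ is a ring in which $\cR$ is central. Right multiplications are $D$-linear, and reduction is multiplicative on integral elements.

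\begin{lem}\label{lem:red}
Every $D$-space satisfies $\dim_\C\overline\cU=\dim\cU$.
\end{lem}

\begin{proof}
Choose coordinates on $U$ and let $m=\dim\cU$. We claim that $\cU$ has a basis of integral vectors whose matrix contains an $m\times m$ identity block. Take a nonzero vector and multiply it on the left by the inverse of a coordinate of least order. It is now integral and has a coordinate equal to $1$. By induction, the subspace where that coordinate vanishes has a basis of the required kind. Subtracting integral multiples of this basis from the first vector proves the claim.

The identity block shows that each integral vector of $\cU$ has integral coefficients in this basis. It also shows that the $m$ reductions are independent. They therefore form a basis of $\overline\cU$.
\end{proof}

Suppose now that $G=H\times H'$, and let $D_0=\C((H))\subset D$. Elements of $D_0\cR$ commute with $H'$. Grouping terms, we write each $q\in D\cR$ as
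\[
q=\sum_{w\in H'}w\,q_w,\qquad q_w\in D_0\cR .
\]
For a $D_0$-space $\cE\subset D_0\cR$ we have
\begin{equation}\label{eq:coef}
\dim_DD\cE=\dim_{D_0}\cE,\qquad\text{and}\qquad q\in D\cE\iff q_w\in\cE\ \text{ for all }w.
\end{equation}
Indeed, take a finite-dimensional $U\subset\cR$ with $\cE\subset D_0U$ and $q\in DU$. Extend a basis of $\cE$ to a $D_0$-basis $(\epsilon_l)$ of $D_0U$. This is also a $D$-basis of $DU$, and if $q=\sum_ld_l\epsilon_l$ then $q_w=\sum_l(d_l)_w\epsilon_l$.

\begin{lem}\label{lem:tree}
Let $\gamma_1,\dots,\gamma_r\in H'$ freely generate a free group. Let $v_0,\dots,v_r\in\cR$, let $V$ be the span of $v_1,\dots,v_r$, and put $s=v_0+\sum_{l=1}^r\gamma_lv_l$. Let $\cE$ be a $D_0$-space and $\cN$ a $D$-space with $\cN s\subset D\cE$. Let $\cP$ be the $D_0$-span of all $q_w$ with $q\in\cN$ and $w\in H'$. Then $\cP$ has finite dimension, $\cN\subset D\cP$, and
\[
\cP V\subset D\cE+D\cP s .
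\]
\end{lem}

\begin{proof}
We have $\cN\subset DU$ for some finite-dimensional $U\subset\cR$, so $\cP\subset D_0U$. The inclusion $\cN\subset D\cP$ follows from \eqref{eq:coef}.

Put $\gamma_0=1$. Consider the bipartite graph on two copies of $H'$ which joins the left vertex $w$ to the right vertex $w\gamma_l$, for $0\le l\le r$. Contracting the edges with $l=0$ gives the Cayley graph of $H'$ with respect to $\gamma_1,\dots,\gamma_r$. Hence the graph is a forest. For $q\in\cN$ and any right vertex $z$,
\[
(qs)_z=\sum_{l=0}^rq_{z\gamma_l^{-1}}\,v_l\in\cE,
\]
and this is a sum over the neighbours of $z$.

Fix $w$ and $l$, and delete the edge from $w$ to $w\gamma_l$. Let $q'$ be the part of the series $q$ carried by the left vertices in the component of $w$. Its support is well ordered, and $q'\in D\cP$ by \eqref{eq:coef}. If $z\ne w\gamma_l$, then all or none of the neighbours of $z$ lie in this component, so $(q's)_z$ equals $(qs)_z$ or $0$. If $z=w\gamma_l$, then only the neighbour $w$ lies in it, so $(q's)_z=q_wv_l$. By \eqref{eq:coef},
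\[
q's-w\gamma_l\,q_wv_l\in D\cE .
\]
Thus $q_wv_l\in D\cE+D\cP s$, as required.
\end{proof}

\subsection{Proof for lattice sets}

We prove Proposition~\ref{prop:lattice}, assuming Theorem~\ref{thm:curve}. Let $\cR=\C[X^{\pm1},Y^{\pm1}]$, and write $X^b$ for the monomial with exponent $b\in\Z^2$. Put
\[
V_S=\langle B_S\rangle,\qquad K_S=\langle\conv(B_S)\cap\Z^2\rangle .
\]
Choose $t_i\in V_i$ so that the coefficients of $t_1,t_2,t_3$ are jointly algebraically independent over $\Q$. Let $F_i$ be the free group on generators $\gamma_{i,b}$, $b\in B_i$. Order $G=F_1\times F_2\times F_3$ so that these generators exceed $1$, let $D=\C((G))$, and set
\[
s_i=t_i+\sum_{b\in B_i}\gamma_{i,b}X^b .
\]
The elements $s_1,s_2,s_3$ commute with one another. They are integral, and $\bar s_i=t_i$.

\medskip\noindent\emph{Step 1: an exact sequence.} Consider the complex
\begin{equation}\label{eq:koszul}
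DK_1\oplus DK_2\oplus DK_3\xrightarrow{\ \partial\ }DK_{23}\oplus DK_{13}\oplus DK_{12}\xrightarrow{\ \partial'\ }DK_{123},
\end{equation}
where
\[
\partial(q_1,q_2,q_3)=(q_2s_3-q_3s_2,\ q_3s_1-q_1s_3,\ q_1s_2-q_2s_1),\qquad
\partial'(r_1,r_2,r_3)=\sum_ir_is_i .
\]
We claim that it is exact in the middle.

Let $\bar\partial,\bar\partial'$ be the same maps over $\C$, with $t_i$ in place of $s_i$. Take a smooth projective toric surface whose fan refines the normal fans of the polygons $\conv B_i$. These polygons define line bundles $L_i$, each generated by the monomials at its vertices. The bundle $\bigotimes_{i\in S}L_i$ has space of sections $K_S$, and by Demazure's vanishing theorem it has no higher cohomology \cite[Chapters 6 and 9]{CLS}. The latter also holds for the trivial bundle. Since $V_i$ has no base point, the generic sections $t_1,t_2,t_3$ have no common zero on the surface. Their Koszul complex
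\[
0\to\mathcal O\to\bigoplus_iL_i\to\bigoplus_{j<k}L_j\otimes L_k\to L_1\otimes L_2\otimes L_3\to0
\]
is therefore exact. Its terms have no higher cohomology, so it remains exact on global sections. Hence $\ker\bar\partial'=\operatorname{im}\bar\partial$, and
\[
\overline{\ker\partial'}\subset\ker\bar\partial'=\operatorname{im}\bar\partial\subset\overline{\operatorname{im}\partial}.
\]
Lemma~\ref{lem:red} gives $\dim\ker\partial'\le\dim\operatorname{im}\partial$, which proves the claim.

\medskip\noindent\emph{Step 2: the numbers $x_i$.} Let
\[
\cW=\partial^{-1}(DV_{23}\oplus DV_{13}\oplus DV_{12}).
\]
Let $\cN_i\subset DK_i$ be the projection of $\cW$ on the $i$th coordinate, and put $x_i=\dim\cN_i$. The map $\partial'$ sends $DV_{23}\oplus DV_{13}\oplus DV_{12}$ into $DV_{123}$. By Step 1, the kernel of this restriction is $\partial\cW$. Hence
\[
x_1+x_2+x_3\ge\dim\cW\ge\#B_{23}+\#B_{13}+\#B_{12}-\#B_{123}.
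\]
Since $\#B_{jk}\ge\#E_i$, this proves \eqref{eq:a}. By symmetry, it remains to prove \eqref{eq:b} for $i=1$.

\medskip\noindent\emph{Step 3: from two polynomials to the whole sumset.} Take $H=F_1$ and $H'=F_2\times F_3$, so that $s_1\in D_0\cR$. Define the $D_0$-spaces
\[
\cE_2=D_0V_{12}+D_0K_2s_1,\qquad \cE_3=D_0V_{13}+D_0K_3s_1,\qquad \cF=D_0V_{123}+D_0K_{23}s_1 .
\]
Then $\cE_2V_3\subset\cF$ and $\cE_3V_2\subset\cF$. As $\cE_3$ commutes with $F_2$, we also have $\cE_3s_2\subset D\cF$. Finally $V_{23}s_1\subset D_0V_{123}$, so
\begin{equation}\label{eq:F}
\dim\cF\le\#B_{123}+\dim K_{23}-\#B_{23}.
\end{equation}

The definition of $\cW$ gives $\cN_1s_2\subset D\cE_2$ and $\cN_1s_3\subset D\cE_3$. Let $\cP\subset D_0K_1$ be the $D_0$-span of the coefficients $q_w$ of the elements $q\in\cN_1$. Let $p=\dim\cP$, so that $p\ge x_1$. Lemma~\ref{lem:tree} applies to both $s_2$ and $s_3$, with the same space $\cP$:
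\[
\cP V_2\subset D\cE_2+D\cP s_2,\qquad \cP V_3\subset D\cE_3+D\cP s_3 .
\]
Multiply the first inclusion by the central space $V_3$, and then use the second. This gives
\[
\cP V_{23}\subset D\cF+D\cP V_3s_2\subset D\cF+D\cP s_3s_2 .
\]
The map $q\mapsto qs_3s_2$ sends the subspace $\cN_1\subset D\cP$ into $D\cF$. So the image of $D\cP$ modulo $D\cF$ has dimension at most $p-x_1$. By \eqref{eq:coef},
\begin{equation}\label{eq:closure}
\dim_{D_0}(\cF+\cP V_{23})\le\dim\cF+p-x_1 .
\end{equation}

\medskip\noindent\emph{Step 4: passing to the curve.} Apply Lemma~\ref{lem:red} over $D_0$. The space $\overline\cP\subset K_1$ has dimension $p$. The reduction of $\cF+\cP V_{23}$ contains both $\overline\cP V_{23}$ and $K_{23}t_1$, and the latter vanishes modulo $t_1$. By \eqref{eq:F} and \eqref{eq:closure}, the image of $\overline\cP V_{23}$ in $\cR/(t_1)$ has dimension at most
\[
\#B_{123}-\#B_{23}+p-x_1 .
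\]

The boundary of $\conv B_1$ contains at most $4n$ lattice points. So the elements of $\overline\cP$ with all exponents in the interior form a space $P$ of dimension $p'\ge p-4n$. Since $E_1+T_1\subset B_{23}$, Theorem~\ref{thm:curve} gives
\[
p'+2\sqrt{p'\#E_1}-3n-2\le\#B_{123}-\#B_{23}+p-x_1 .
\]
Therefore
\[
x_1+2\sqrt{p'\#E_1}+\#E_1\le\#B_{123}+7n+2 .
\]
Both $x_1$ and $p'$ are at least $(x_1-4n)_+$, and \eqref{eq:b} follows. \qed

\section{Proof of Theorem~\ref{thm:curve}}\label{sec:curve}

We may assume that $p\ge1$. We use the following classical facts about a generic polynomial $t$ with a two-dimensional Newton polygon \cite{Kho,Kou}.
\begin{itemize}
\item The polynomial $t$ is irreducible and defines a smooth curve in $(\C^*)^2$. The genus $g$ of its smooth projective model $C$ is the number of interior lattice points of $\conv B$.
\item There is a meromorphic form $\omega$ on $C$ such that the monomials with interior exponents restrict to a basis of
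\[
\Omega=\{\phi\in\C(C):\phi\omega\text{ is holomorphic}\}.
\]
\item A general element of $\langle B\rangle$ has $2|\conv B|$ zeros on the curve in $(\C^*)^2$. By Pick's formula this number exceeds $2g$.
\end{itemize}
We identify $P$ with a subspace of $\Omega$, so $p\le g$. All spaces below are finite-dimensional subspaces of $\C(C)$ unless we say otherwise. Let $I$ be the restriction of $\langle T_1\rangle$, that is, the span of $1,X,Y$. The plane curve defined by $t$ has some degree $n_0\le n$, and so
\begin{equation}\label{eq:genus}
2g-2\le n_0(n_0-3).
\end{equation}

\subsection{General divisors}

For a nonzero space $V$, let $L_V$ be the least divisor with $\dv v+L_V\ge0$ for all $v\in V$. Put $\deg V=\deg L_V$; for instance $\deg I=n_0$. The \emph{divisor of $v$ in $V$} is $\dv v+L_V$. We call $V$ \emph{birational} if the ratios of its elements generate $\C(C)$. This is the case when $V\supset\phi I$ for some $\phi\ne0$, and then $\deg V\ge n_0$.

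General elements are always chosen one after another. Their coordinates are algebraically independent over a countable algebraically closed field over which all earlier data are defined. A general divisor $Z$ of a birational space $V$ consists of $\deg V$ distinct points, and it avoids any finite set fixed beforehand. In particular, we can evaluate the functions under consideration on $Z$. Let $r_Z(U)$ be the rank of the evaluation map $U\to\C^Z$, and let $U(-Z)$ be its kernel. If $U$ is fixed and $Z_1,Z_2,\dots$ are general divisors of $V$, then the dimension of the subspace of $U$ vanishing on $m$ of them depends only on $m$.

The uniform position theorem \cite[Chapter III, \S1]{ACGH} states the following. If $U\ne0$ is fixed and $Z$ is a general divisor of a birational space, then any $r_Z(U)$ points of $Z$ impose independent conditions on $U$. The next lemma is a standard consequence; compare \cite{Ran}.

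\begin{lem}\label{lem:CD}
Let $U\ne0$ be fixed, and let $Z$ be a general divisor of a birational space $V$. Let $U'$ be any space of functions which are regular on $Z$ and have no common zero there. Then
\begin{equation}\label{eq:CD}
r_Z(UU')\ge\min\{\deg V,\ r_Z(U)+r_Z(U')-1\}.
\end{equation}
Moreover
\begin{equation}\label{eq:res}
r_Z(\Omega V)<\deg V .
\end{equation}
\end{lem}

\begin{proof}
Put $a=r_Z(U)$ and $b=r_Z(U')$. Choose $Z'\subset Z$ of size $\min\{\deg V,a+b-1\}$ on which $U'$ still has rank $b$. Any $z\in Z'$ belongs to a set of $b$ points of $Z'$ which are independent for $U'$. So some $u'\in U'$ is nonzero at $z$ and vanishes at $b-1$ other points of $Z'$. At most $a-1$ points of $Z'$ remain. By uniform position, some $u\in U$ vanishes at these points and not at $z$. The product $uu'$ is nonzero at $z$ and zero on the rest of $Z'$. This proves \eqref{eq:CD}.

Let $Z$ be the divisor of $v$. For $\phi\in\Omega V$, the form $\phi\omega/v$ has at most simple poles, all on $Z$. Its residue at $z$ is $c_z\phi(z)$, where $c_z\ne0$ does not depend on $\phi$. The residues sum to zero, which proves \eqref{eq:res}.
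\end{proof}

\subsection{Products inside the canonical system}

\begin{lem}\label{lem:BM}
If $U,U'\ne0$ and $UU'\subset\Omega$, then
\[
\big(\sqrt{\dim U}+\sqrt{\dim U'}\,\big)^2\le\dim UU'+2n .
\]
\end{lem}

\begin{proof}
Let $Z_1,Z_2,\dots$ be general divisors of $I$. For $W\in\{U,U',UU'\}$ and $m\ge0$, put
\[
\rho_W(m)=r_{Z_{m+1}}\big(W(-Z_1-\dots-Z_m)\big).
\]
Any $m+1$ of the divisors would give the same number. It follows that $\rho_W$ is nonincreasing, and its values sum to $\dim W$. Thus
\[
\Sigma_W=\{(m,l)\in\Z^2:m\ge0,\ 0\le l<\rho_W(m)\}
\]
is a staircase with $\dim W$ points.

Suppose that $\rho_U(m)$ and $\rho_{U'}(m')$ are positive. The product of $U(-Z_1-\dots-Z_m)$ and $U'(-Z_{m+1}-\dots-Z_{m+m'})$ lies in $(UU')(-Z_1-\dots-Z_{m+m'})$. Apply \eqref{eq:CD} on $Z_{m+m'+1}$. Since $UU'\subset\Omega\subset\Omega I$, inequality \eqref{eq:res} shows that $\rho_{UU'}<n_0$. Hence
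\[
\rho_{UU'}(m+m')\ge\rho_U(m)+\rho_{U'}(m')-1 .
\]
In other words, $\Sigma_U+\Sigma_{U'}\subset\Sigma_{UU'}$.

If $\rho_{UU'}(m)>0$, then a nonzero holomorphic form has at least $mn_0$ zeros, so $m\le n_0-3$ by \eqref{eq:genus}. The staircase $\Sigma_{UU'}$ therefore has fewer than $n$ rows and fewer than $n$ columns. It follows that $|\Sigma_{UU'}+[0,2]^2|\le\dim UU'+2n$. Now apply the Brunn--Minkowski--Lyusternik inequality to $\Sigma_U+[0,1]^2$ and $\Sigma_{U'}+[0,1]^2$.
\end{proof}

\subsection{Multiplying by a birational space}

Define the increasing function
\[
\Gamma(y)=p+y-\big(\sqrt p-\sqrt y\big)_+^2=
\begin{cases}2\sqrt{py}&\text{if }0\le y\le p,\\ p+y&\text{if }y\ge p.\end{cases}
\]

\begin{lem}\label{lem:C}
If $W$ is birational of dimension $y$, then $\dim PW\ge p+\Gamma(y)-2n-2$.
\end{lem}

\begin{proof}
Let $v_0\in W$ be general, with divisor $Z$. Only the scalar multiples of $v_0$ vanish on $Z$, so $r_Z(W)=y-1$. Put
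\[
\Omega'=\{\phi:\phi W\subset\Omega\}=\{0\}\cup\{\phi\ne0:\dv(\phi\omega)\ge L_W\}.
\]
Then $\Omega(-Z)=v_0\Omega'$.

Let $v_1,\dots,v_y$ be a basis of $W$. In this proof $D$ is the skew field of series over a free group with generators $\gamma_1,\dots,\gamma_y>1$, and $\cR=\C(C)$. Put
\[
s=v_0+\sum_l\gamma_lv_l,\qquad \cN=\{q\in D\Omega':qs\in DP\},\qquad \nu=\dim\cN .
\]

We first show that
\begin{equation}\label{eq:first}
\dim PW\ge2p+y-2-\nu .
\end{equation}
Consider the $D$-spaces
\[
\cU=DP+D\Omega's\subset D\Omega,\qquad \cU'=DPW+D\Omega s\subset D\Omega W .
\]
By the definition of $\cN$, we have $\dim\cU=p+\dim\Omega'-\nu$. Since $Ps\subset DPW$, we have $\dim\cU'\le\dim PW+g-p$. Also $\cU W\subset\cU'$.

The reduction $\overline\cU\subset\Omega$ contains $v_0\Omega'=\Omega(-Z)$. So Lemma~\ref{lem:red} gives $r_Z(\overline\cU)=p-\nu$. It also contains $P$, and hence has no common zero on $Z$. The reduction $\overline{\cU'}$ contains $\overline\cU W$ and the $g$-dimensional space $v_0\Omega$, which vanishes on $Z$. Therefore
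\[
r_Z(\overline\cU W)\le\dim\cU'-g\le\dim PW-p .
\]
Apply Lemma~\ref{lem:CD} with $U=V=W$ and $U'=\overline\cU$. By \eqref{eq:res}, the minimum in \eqref{eq:CD} must be its second term. So $r_Z(\overline\cU W)\ge(y-1)+(p-\nu)-1$, and \eqref{eq:first} follows.

Next we bound $\nu$. Suppose that $\nu>0$. Apply Lemma~\ref{lem:tree} with $H$ trivial and $\cE=P$. It provides a complex subspace $Q\subset\Omega'$, of dimension $\mu\ge\nu$, such that $\cN\subset DQ$ and $QW\subset DP+DQs$. Since $\cN s\subset DP$, this gives $\dim QW\le p+\mu-\nu$. But $QW\subset\Omega$, so Lemma~\ref{lem:BM} yields
\[
\mu+2\sqrt{\mu y}+y\le p+\mu-\nu+2n .
\]
Hence $(\sqrt\nu+\sqrt y)^2\le p+2n$. The function $a\mapsto(\sqrt a-\sqrt y)_+^2$ is $1$-Lipschitz, so
\[
\nu\le(\sqrt p-\sqrt y)_+^2+2n .
\]
This bound is also true when $\nu=0$. Inserting it in \eqref{eq:first} completes the proof.
\end{proof}

\subsection{End of the proof}

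Let $\tau_1,\tau_2,\dots$ be general elements of $\langle B\rangle$. The restriction of $\langle B\rangle$ to $C$ is birational. Let $Z_1,Z_2,\dots$ be the corresponding divisors, and let $\delta$ be their common degree. Then $\delta\ge n_0$ and $\delta>2g\ge2p$. In particular no nonzero element of $\Omega$ vanishes on $Z_l$, so $r_{Z_l}(P)=p$.

Let $W_0$ be the restriction of $\langle E\rangle$ to $C$. For $l\ge0$ put
\[
W_l=W_0(-Z_1-\dots-Z_l),\qquad y_l=\dim W_l,\qquad h_l=y_l-y_{l+1}=r_{Z_{l+1}}(W_l).
\]
As before, $h_l$ is nonincreasing. Let $m$ be the last index with $y_m>0$. A nonzero element of $W_m$ comes from a polynomial of degree at most $n$ and has at least $m\delta$ zeros in the torus. B\'ezout's theorem gives $m\delta\le nn_0$, so $m\le n$.

We claim that
\begin{equation}\label{eq:layers}
\#E\le y_0+\dots+y_m .
\end{equation}
Let $b_l$ be the dimension of the space of elements of $\langle E\rangle$ divisible by $\tau_1\cdots\tau_l$ in the Laurent ring. Then $b_0=\#E$, and $b_l=0$ for large $l$. The number $b_l$ is the same for any $l$ elements of $\langle B\rangle$ whose coefficients are jointly algebraically independent over $\Q$, since an automorphism of $\C$ carries one such tuple to any other. Restriction to $C$ maps the space defining $b_l$ into $W_l$. Its kernel consists of the elements divisible by $t\tau_1\cdots\tau_l$, and so has dimension $b_{l+1}$. Thus $b_l-b_{l+1}\le y_l$, which proves \eqref{eq:layers}.

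For $0\le l\le m$ set
\[
u_l=\dim(PW_lI)-p+2n+2+(m-l).
\]
The space $W_lI$ is birational and has dimension at least $y_l$. Lemma~\ref{lem:C} therefore gives
\begin{equation}\label{eq:u1}
u_l\ge\Gamma(y_l).
\end{equation}
For $l<m$, the subspace $PW_{l+1}I$ of $PW_lI$ vanishes on $Z_{l+1}$. By \eqref{eq:CD},
\[
\dim PW_lI-\dim PW_{l+1}I\ge r_{Z_{l+1}}(PW_l)\ge\min\{\delta,\,p+h_l-1\}.
\]
Since $\delta>2p$, this implies
\begin{equation}\label{eq:u2}
u_l\ge u_{l+1}+p+\min\{p,h_l\}.
\end{equation}

By \eqref{eq:u1} we have $u_m^2\ge4py_m$. We now check that
\begin{equation}\label{eq:step}
u_l^2-u_{l+1}^2\ge4py_l\qquad(0\le l<m).
\end{equation}

Suppose first that $h_l\ge p$. Then $y_l\ge p$, so $u_l\ge p+y_l$ by \eqref{eq:u1}. By \eqref{eq:u2}, $0\le u_{l+1}\le u_l-2p$. Hence
\[
u_l^2-u_{l+1}^2\ge4p(u_l-p)\ge4py_l .
\]

Suppose instead that $h_l<p$. Then all later differences are also less than $p$, including $h_m=y_m$. So $u_m\ge2\sqrt{py_m}\ge2y_m$. Iterating \eqref{eq:u2} gives
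\[
u_{l+1}\ge2(h_{l+1}+\dots+h_m)=2y_{l+1}.
\]
One more application of \eqref{eq:u2} yields
\[
u_l^2-u_{l+1}^2\ge(p+h_l)^2+2(p+h_l)u_{l+1}\ge4ph_l+4py_{l+1}=4py_l .
\]
This proves \eqref{eq:step}.

Summing and using \eqref{eq:layers}, we get $u_0\ge2\sqrt{p\,\#E}$. Since $m\le n$,
\[
\dim PW_0I\ge p+2\sqrt{p\,\#E}-3n-2 .
\]
The space $PW_0I$ is the image of $P\langle E+T_1\rangle$ modulo $t$, so Theorem~\ref{thm:curve} is proved. This also completes the proof of Theorem~\ref{thm:main}. \qed

\section{Other proofs}\label{sec:other}

\subsection{The region}

We prove Theorem~\ref{thm:region}. The condition is necessary by Theorem~\ref{thm:main} and because $A_{123}$ contains a translate of each $A_{jk}$. For the converse, assume that $e_3$ is the largest of the $e_i$.

For $a>0$, a \emph{grid} of side $a$ is a set $G_a=([0,a]\times T)\cup(T\times[0,a])$, where $T\subset[0,a]$ is finite and contains $0$ and $a$. Grids have area zero, and $G_a+G_b=[0,a+b]^2$ when both are fine enough. We also use the finite sets $J=\{0,\eta,\dots,m\eta\}\times\{0\}$. If $0\le\eta\le a$, then $J+[0,a]^2=[0,a+m\eta]\times[0,a]$, and $m\eta$ can be any nonnegative number.

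Suppose first that $e_3<e_1+e_2$. The numbers $a_i=(e_j+e_k-e_i)/2$ are positive, with sum $\sigma=(e_1+e_2+e_3)/2$. Take fine grids, take $\eta\le e_1$, and put
\[
A_1=G_{a_1}\cup J,\qquad A_2=G_{a_2},\qquad A_3=G_{a_3}.
\]
Then $|A_{jk}|=e_i^2$, while $A_{123}=[0,\sigma]^2\cup([0,e_1+m\eta]\times[0,e_1])$. The area of this set takes every value in $[\sigma^2,\infty)$.

Suppose now that $e_3\ge e_1+e_2$. Put $a_1=e_2$ and $a_2=e_3-e_2\ge e_1$. Take $A_3=J$ with $\eta\le e_3$ and $e_3(e_3+m\eta)=f^2$. For $i=1,2$, take $A_i=G_{a_i}\cup[0,r_i]^2$ with $0\le r_i\le a_i$. Then $A_{12}=[0,e_3]^2$ and $|A_{123}|=f^2$, whatever the $r_i$ are. As $r_i$ runs over $[0,a_i]$, the area $|A_i+A_3|$ varies continuously from $0$ to at least $a_i^2$. So we can arrange that $|A_{13}|=e_2^2$ and $|A_{23}|=e_1^2$. \qed

\subsection{Higher dimensions and more sets}

We prove Theorem~\ref{thm:pairs}, starting with $M=3$. For an integer $N$, let $B_i=\lfloor NA_i\rfloor+\{0,1\}^d$. Define $\varphi:\Z^d\to\Z^2$ by
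\[
\varphi(z)=(z_1+Lz_3+\dots+L^{d-2}z_d,\ z_2),
\]
and put $A_i'=\varphi(B_i)+[0,1]^2$. The area of $A_S'$ is the cardinality of the image under $\varphi$ of
\[
B_S+\{0,\dots,\#S-1\}^2\times\{0\}^{d-2}.
\]
If the integer $L$ is large enough, then $\varphi$ is injective on each of these sets. Each contains $\lfloor NA_S\rfloor$ and lies within a bounded distance of $NA_S$. Hence $|A'_S|=N^d|A_S|+o(N^d)$. Apply Theorem~\ref{thm:main} to the sets $A_i'$ and let $N\to\infty$.

For general $M$, split $[M]$ into pairs, together with one triple if $M$ is odd. Since $d\ge2$, the Brunn--Minkowski--Lyusternik inequality implies that $|\cdot|^{1/2}$ is superadditive. Combining this with the case $M=3$ gives $|A_{[M]}|^{1/2}\ge\sum_S\beta_S|A_S|^{1/2}$ for some fractional partition $\beta$ supported on pairs. Averaging over the permutations of $[M]$ gives every pair the weight $1/(M-1)$. \qed

\section{Concluding remarks and open questions}\label{sec:rmks}

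\begin{itemize}
\item Conjecture~\ref{conj} remains open for $M\ge4$ planar sets. In Step 3 we used that each condition on $\cN_1$ involves a single one of $s_2,s_3$, so that Lemma~\ref{lem:tree} applies to it. For the sums of $M-1$ sets out of $M$, the analogous conditions involve products of $M-2$ series. We do not have a substitute for the lemma in that setting.

\item For three sets, only the dimensions $3\le d\le6$ are now undecided. The H\"older argument for Cartesian products in \cite[Proposition~2]{BM} combines with Theorem~\ref{thm:main}. It gives the conjecture for three sets that are products with respect to a common splitting of $\R^d$ into lines and planes.

\item Equality holds in \eqref{eq:main} for homothetic convex bodies, and also for the grids of Section~\ref{sec:other}, which have area zero. If equality holds, $|A_{123}|>0$, and no $A_i$ is a point, must the sums $A_{jk}$ be homothetic convex sets up to null sets?

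\item A full description of $\Lambda_2(3)$ must also take the areas $|A_i|$ into account. Theorem~\ref{thm:region} does not address this.

\item It would be interesting to have a proof of Theorem~\ref{thm:main} by cutting and translating sets, like the proof in dimension 1.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris. \emph{Geometry of Algebraic Curves, Volume I}. Springer, 1985.

\bibitem{ABBN} S. Artstein, K. Ball, F. Barthe and A. Naor. Solution of Shannon's problem on the monotonicity of entropy. \emph{J. Amer. Math. Soc.} 17, 2004.

\bibitem{BCZ} C. Bachoc, A. Couvreur and G. Z\'emor. Towards a function field version of Freiman's theorem. arXiv:1709.00087.

\bibitem{BM} F. Barthe and M. Madiman. Volumes of subset Minkowski sums and the Lyusternik region. arXiv:2112.06518.

\bibitem{BMW} S. Bobkov, M. Madiman and L. Wang. Fractional generalizations of Young and Brunn--Minkowski inequalities. \emph{Contemp. Math.} 545, 2011.

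\bibitem{Cohn} P. M. Cohn. \emph{Skew Fields: Theory of General Division Rings}. Cambridge University Press, 1995.

\bibitem{CZ} A. Couvreur and G. Z\'emor. Freiman's $3k-4$ theorem for function fields. arXiv:2408.00183.

\bibitem{CLS} D. Cox, J. Little and H. Schenck. \emph{Toric Varieties}. American Mathematical Society, 2011.

\bibitem{FR} M. Fortin and C. Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. \emph{S\'em. Lothar. Combin.} 52, 2004.

\bibitem{FLZ} M. Fradelizi, Z. L\'angi and A. Zvavitch. Volume of the Minkowski sums of star-shaped sets. \emph{Proc. Amer. Math. Soc. Ser. B} 9:358--372, 2022.

\bibitem{FMMZ16} M. Fradelizi, M. Madiman, A. Marsiglietti and A. Zvavitch. Do Minkowski averages get progressively more convex? \emph{C. R. Math. Acad. Sci. Paris} 354:185--189, 2016.

\bibitem{FMMZ18} M. Fradelizi, M. Madiman, A. Marsiglietti and A. Zvavitch. The convexification effect of Minkowski summation. \emph{EMS Surv. Math. Sci.} 5, 2018.

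\bibitem{FMMSZ} M. Fradelizi, A. Manui, M. Meyer, M. Szusterman and A. Zvavitch. Convexification effects of $L_p$-sums. arXiv:2611.32879.

\bibitem{Gar} R. J. Gardner. The Brunn--Minkowski inequality. \emph{Bull. Amer. Math. Soc.} 39, 2002.

\bibitem{GMR} K. Gyarmati, M. Matolcsi and I. Z. Ruzsa. A superadditivity and submultiplicativity property for cardinalities of sumsets. \emph{Combinatorica} 30, 2010.

\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang. A generalization of an addition theorem of Kneser. \emph{J. Number Theory} 97, 2002.

\bibitem{KK} K. Kaveh and A. G. Khovanskii. Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory. \emph{Ann. of Math.} 176, 2012.

\bibitem{Kho} A. G. Khovanskii. Newton polyhedra and the genus of complete intersections. \emph{Funct. Anal. Appl.} 12, 1978.

\bibitem{Kou} A. G. Kouchnirenko. Poly\`edres de Newton et nombres de Milnor. \emph{Invent. Math.} 32, 1976.

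\bibitem{MG} M. Madiman and F. Ghassemi. Combinatorial entropy power inequalities: a preliminary study of the Stam region. \emph{IEEE Trans. Inform. Theory} 65, 2019.

\bibitem{Mey} M. Meyer. Equality conditions for the fractional superadditive volume inequalities. arXiv:2307.07097.

\bibitem{Min} I. Mineyev. Submultiplicativity and the Hanna Neumann conjecture. \emph{Ann. of Math.} 175, 2012.

\bibitem{Ran} H. Randriambololona. On products and powers of linear codes under componentwise multiplication. \emph{Contemp. Math.} 637, 2015.

\end{thebibliography}
\end{document}
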